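\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\pars}{\par\smallskip}
\newcommand{\parm}{\par\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ac}{^{\rm ac}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Finitely many Artin-Schreier extensions]{Valued fields with finitely many
Artin-Schreier extensions: a short proof of semitameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuhlmann's theorem that a nontrivially valued field of characteristic $p>0$ with
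finitely many Artin-Schreier extensions is dense in its perfect hull, and hence semitame. One application of
the pigeonhole principle produces the required approximations by $p$-th powers. By a separate argument we show
that one Galois extension of degree $p$ with dependent defect gives rise to infinitely many. This holds in
arbitrary rank, in characteristic $p$ as well as for fields of mixed characteristic containing the $p$-th roots
of unity, and it answers a question of Kuhlmann.
\end{abstract}

\maketitle

\section{Introduction}
Chernikov, Kaplan and Simon proved that the number of Artin-Schreier extensions of an infinite field of
characteristic $p>0$ is finite if the field is definable in an NTP$_2$ theory \cite[Theorem~3.1]{CKS}. They
also showed that this finiteness forces every value group of the field to be $p$-divisible
\cite[Proposition~3.2]{CKS}. Kuhlmann \cite{Ku21} strengthened the conclusion to semitameness, and his theorem
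has since been applied to NTP$_2$ henselian valued fields by Boissonneau \cite{Bo}. The purpose of this note is
to prove it in a few lines.

For a valued field $(K,v)$ we write $vK$ for the value group, $Kv$ for the residue field, $\cO_K$ for the
valuation ring and $K^c$ for the completion. If $\chara Kv=p>0$, then $(K,v)$ is called {\bf semitame} when it
satisfies:
\sn
{\bf (DRst)} $vK$ is $p$-divisible,
\sn
{\bf (DRvr)} every element of $\cO_{K^c}/p\cO_{K^c}$ is a $p$-th power.

\pars
In Section~\ref{sectfin} we prove the main theorem of \cite{Ku21}:
\begin{theorem}                  \label{MTfin}
Let $K$ be a field of characteristic $p>0$ with finitely many Artin-Schreier extensions, and let $v$ be a
nontrivial valuation on $K$, of any rank. Then $K^p$ is dense in $K$, the perfect hull of $K$ lies in $K^c$, and
$(K,v)$ is semitame.
\end{theorem}

As nontrivially valued fields are infinite, \cite[Theorem~3.1]{CKS} then yields \cite[Corollary~1.2]{Ku21}:
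\begin{corollary}
If a field of positive characteristic is definable in an NTP$_2$ theory, then it is semitame under each of its
nontrivial valuations.
\end{corollary}

The only earlier proof of Theorem~\ref{MTfin} that we know is the one in \cite{Ku21}. It starts from an element
$a$ outside the closure of $K^p$ and deforms $Y^p-a$ into the separable polynomials $Y^p-d^{p-1}Y-a$. It
compares their roots with $a^{1/p}$ in order to determine how well they can be approximated from $K$. It then
shows that this yields an invariant of the extensions they generate, and that the invariant takes infinitely
many values. The deformation comes from \cite{Ku10}, where density is proved for fields without any
Artin-Schreier extension.

We keep the deformation, and combine it with the two facts used in \cite[Proposition~3.2]{CKS}, following
\cite[Proposition~5.4]{KSW}: the elements $y^p-y$ form a subgroup of finite index in $K$, and $v(y^p-y)=pvy$ when
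this value is negative. What we add is the observation that $x\mapsto ax^p$ is additive, so that by the
pigeonhole principle $Y^p-d^{p-1}Y-a$ has a root {\it in $K$} for elements $d=1/x$ of arbitrarily large value.
The $p$-th powers of these roots converge to $a$. Thus $v$ is never extended to an algebraic extension, and no
invariant is needed to tell extensions apart. Besides Section~\ref{sectfin}, the proof uses only the standard
Lemmas~\ref{index} and~\ref{compl}, whose proofs we include.

\parm
The other two theorems of \cite{Ku21} concern {\bf Galois defect extensions} $\cE=(L|K,v)$ of degree
$p=\chara Kv$. These are the Galois extensions of degree $p$ to which $v$ extends uniquely and which are
{\bf immediate}, that is, $vL=vK$ and $Lv=Kv$. With a generator $\sigma$ of $\Gal(L|K)$, put
\[
\Sigma_\cE\>:=\>\{v(\sigma f-f)-vf\mid f\in L\setminus K\}\>.
\]
Following Kuhlmann and Rzepka \cite{KR}, the defect is called {\bf independent} if
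$\Sigma_\cE=\{\alpha\in vK\mid\alpha>H\}$ for a proper convex subgroup $H$ of $vK$ such that $vK/H$ has no
smallest positive element, and {\bf dependent} otherwise. (The condition on $vK/H$ is omitted in \cite{Ku21}.
Our statements and proofs are valid under either convention.) In Section~\ref{sectdep}, independently of
Theorem~\ref{MTfin}, we prove:
\begin{theorem}                  \label{MTdep}
Let $(K,v)$ be a valued field of residue characteristic $p>0$, containing a primitive $p$-th root of unity if
$\chara K=0$. If one Galois defect extension of $(K,v)$ of degree $p$ has dependent defect, then infinitely many
do.
\end{theorem}

For $\chara K=p$ this is \cite[Theorem~1.3]{Ku21}. For $\chara K=0$ it answers the first of the open questions
in \cite{Ku21}. There, only the following case is treated. Suppose that $(K,v)$ has rank $1$, and write
$L=K(\eta)$ with $\eta^p\in K$ and $v(\eta-1)>0$. The defect is called {\bf super-dependent} if
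$\sup_{c\in K}v(\eta-c)<vp/p$, where $vK$ is viewed as a subgroup of $\R$. We recover \cite[Theorem~1.4]{Ku21}:
\begin{corollary}                \label{super}
Let $(K,v)$ be as in Theorem~\ref{MTdep}, of characteristic $0$ and rank~$1$. If one Galois defect extension of
$(K,v)$ of degree $p$ has super-dependent defect, then infinitely many do.
\end{corollary}

The basic valuation theory we use can be found in \cite{EP,ZS}.

\section{Preliminaries}
All algebraic extensions of $K$ are taken inside a fixed algebraic closure $K\ac$. Sections~\ref{sectgen}
and~\ref{sectcrit} are not needed for Theorem~\ref{MTfin}.

\subsection{Artin-Schreier extensions and completions}
Let $\chara K=p>0$, and let $\wp$ denote the additive map $y\mapsto y^p-y$. An {\bf Artin-Schreier extension}
of $K$ is an extension $K(\vartheta)$ with $\vartheta\notin K$ and $\wp(\vartheta)\in K$. It is Galois of
degree~$p$. The first lemma is classical; cf.\ \cite[Remark~2.3]{KSW}.

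\begin{lemma}                    \label{index}
If $K$ has finitely many Artin-Schreier extensions, then $K/\wp(K)$ is finite.
\end{lemma}
\begin{proof}
Fix a generator $\sigma_L$ of the Galois group of each such extension $L$. Every $b\in K\setminus\wp(K)$ equals
$\wp(\vartheta)$ for a generator $\vartheta$ of some $L$, and $\sigma_L\vartheta-\vartheta\in\F_p$. The pair
$(L,\sigma_L\vartheta-\vartheta)$ determines $\vartheta$ modulo $K$, and hence $b$ modulo $\wp(K)$.
\end{proof}

\begin{lemma}                    \label{compl}
If $K^p$ is dense in $(K,v)$, then $K^c$ is perfect.
\end{lemma}
\begin{proof}
Every $b\in K^c$ is the limit of a net $(c_i^p)$ with $c_i\in K$. Since $pv(c_i-c_j)=v(c_i^p-c_j^p)$, the net
$(c_i)$ is Cauchy. Its limit is a $p$-th root of $b$.
\end{proof}

\subsection{Generators of Galois extensions of degree $p$}        \label{sectgen}
Let $(K,v)$ be as in Theorem~\ref{MTdep}, and fix an extension of $v$ to $K\ac$. To treat both characteristics
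together, we use the familiar normalization that makes Kummer equations resemble Artin-Schreier equations. If
$\chara K=p$, put $\lambda:=0$ and $P(X):=X^p-X$. If $\chara K=0$, take a primitive $p$-th root of unity
$\zeta\in K$ and put
\[
\lambda:=\zeta-1\>,\qquad
P(X):=\frac{(1+\lambda X)^p-1}{\lambda^p}
=X^p+X\sum_{i=1}^{p-1}\binom{p}{i}\lambda^{1-p}(\lambda X)^{i-1}.
\]
In this case $v(\zeta^i-1)=vp/(p-1)$ and $v\binom{p}{i}=vp$ for $0<i<p$. Hence in both cases,
\begin{equation}                 \label{err}
v(P(y)-y^p)\>\geq\> vy\qquad\mbox{for all $y\in K\ac$ with $v(\lambda y)>0$.}
\end{equation}

Call $z\in K\ac\setminus K$ {\bf admissible} if $P(z)\in K$ and $v(\lambda z)>0$. Then $K(z)|K$ is an
Artin-Schreier or Kummer extension of degree $p$. The conjugates of $z$ are the elements $z+i$, respectively
$(\zeta^i(1+\lambda z)-1)/\lambda$. Therefore,
\begin{equation}                 \label{conj}
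v(\sigma z-z)\>=\>0\qquad\mbox{for all $\sigma\in\Gal(K(z)|K)$, $\sigma\ne{\rm id}$.}
\end{equation}
Every Galois defect extension of degree $p$ has an admissible generator. In characteristic $p$ this is
Artin-Schreier theory. In characteristic $0$, take a generator $\eta$ with $\eta^p\in K$. The extension being
immediate, we can multiply $\eta$ by an element of $K$ to achieve $v(\eta-1)>0$, and then $(\eta-1)/\lambda$ is
admissible.

\subsection{The set $v(z-K)$ and the defect}                      \label{sectcrit}
For $z\in K\ac$, put $v(z-K):=\{v(z-c)\mid c\in K\}$. Operations and inequalities involving sets of values are
meant elementwise. From the theory of defect extensions we quote only the following description of
$\Sigma_\cE$, see \cite[Theorems~3.4 and~3.5]{KR}.
\begin{proposition}              \label{Sigma}
If $\cE=(K(z)|K,v)$ is a Galois defect extension of degree $p$ and $\sigma$ generates its Galois group, then
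$\Sigma_\cE=v(\sigma z-z)-v(z-K)$. This set is a final segment of $vK$ and does not depend on $\sigma$.
\end{proposition}
Because $\cE$ is immediate, every approximation of $z$ from $K$ can be improved, so $\Sigma_\cE$ has no smallest
element. Because $v\circ\sigma=v$, we have $\Sigma_\cE\geq 0$, and thus $\Sigma_\cE>0$. If $z$ is admissible,
then (\ref{conj}) gives
\begin{equation}                 \label{SigS}
\Sigma_\cE\>=\>-v(z-K)\>.
\end{equation}

The following converse is known; see \cite[Section~5]{Ku21} and \cite[Section~3.3.2]{Ku25}. We give a direct
proof.
\begin{lemma}                    \label{crit}
Let $z$ be admissible. If $v(z-K)<0$ and $v(z-K)$ has no largest element, then $(K(z)|K,v)$ is a Galois defect
extension.
\end{lemma}
\begin{proof}
Put $L=K(z)$, and suppose that the valuation of $K$ has several extensions to $L$. They are conjugate and $p$ is
prime, so the valuations $v\circ\sigma$, $\sigma\in\Gal(L|K)$, are distinct. Weak approximation
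\cite[Section~3.2]{EP} provides $u\in L$ with $vu=0$ and $v(\sigma u)>0$ for $\sigma\ne{\rm id}$. Then
$v\Tr(u)=0$, and by (\ref{conj}),
\[
z-\frac{\Tr(uz)}{\Tr(u)}\>=\>\frac{1}{\Tr(u)}\sum_\sigma(\sigma u)(z-\sigma z)
\]
has positive value. This contradicts $v(z-K)<0$, so the extension is unique.

If $(L|K,v)$ is not immediate, then $(vL:vK)=p$ or $[Lv:Kv]=p$ by the Lemma of Ostrowski. Take $b\in L$ with
value outside $vK$, or with value $0$ and residue outside $Kv$, respectively. Then
$v\sum_{i<p}c_ib^i=\min_i v(c_ib^i)$ for all $c_i\in K$. Writing $z=\sum_{i<p}c_ib^i$, we find that $v(z-c_0)$
is the largest element of $v(z-K)$, a contradiction.
\end{proof}

\section{The case of finitely many Artin-Schreier extensions}     \label{sectfin}

\begin{proof}[Proof of Theorem~\ref{MTfin}]
Fix $a\in K^\times$, and take any $t\in K$ with $vt<0$ and $v(at^p)<0$. By Lemma~\ref{index}, two of the
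elements $at^p,at^{2p},at^{3p},\ldots$ are congruent modulo $\wp(K)$. Subtracting them, we obtain
\[
ax^p\>=\>y^p-y\qquad\mbox{with $y\in K$ and $x=t^n-t^m$, $\;n>m\geq 1$.}
\]
As $vx=nvt\leq vt$, the left hand side has negative value. Hence $vy<0$ and $v(ax^p)=pvy$. So $c:=y/x$ satisfies
\[
va\>=\>pvc\qquad\mbox{and}\qquad c^p-a\>=\>\frac{c}{x^{p-1}}\>.
\]
The first equation proves (DRst). The second gives
\[
v(c^p-a)\>=\>\frac{va}{p}-(p-1)vx\>\geq\>\frac{va}{p}-vt\>.
\]
Since $v$ is nontrivial, $-vt$ can be chosen larger than any given element of $vK$. Thus $K^p$ is dense in $K$.
By Lemma~\ref{compl}, $K^c$ is perfect. So it contains the perfect hull of $K$, and every element of $\cO_{K^c}$
has a $p$-th root in $\cO_{K^c}$, which proves (DRvr).
\end{proof}

\section{The case of extensions with dependent defect}            \label{sectdep}
We return to the setting of Section~\ref{sectgen}. Let $\cE$ be a Galois defect extension of $(K,v)$ of degree
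$p$, and put $S:=-\Sigma_\cE$. Then $S<0$, $S$ has no largest element, and $S=v(z-K)$ for every admissible
generator $z$ of $\cE$.

\subsection{A transformation for both characteristics}
As in \cite{Ku21}, new extensions are obtained by multiplying a constant term by a $p$-th power. The difference
is that we first pass to a generator $z$ of large value, and then rescale $P(z)$.

\begin{lemma}                    \label{transf}
Let $z$ be an admissible generator of $\cE$ with $vz>pS$. To every $x\in K$ with $vx\leq 0$ and
$v(\lambda xz)>0$ one can assign a Galois defect extension $\cE_x$ of $(K,v)$ of degree $p$ with
$\Sigma_{\cE_x}=\Sigma_\cE-vx$, in such a way that elements of distinct values give distinct extensions.
\end{lemma}
\begin{proof}
By (\ref{err}) and since $vx\leq 0$, the element
\[
P(xz)-x^pP(z)\>=\>\bigl(P(xz)-(xz)^p\bigr)-x^p\bigl(P(z)-z^p\bigr)
\]
has value at least $pvx+vz$. It is the product of the $p$ differences between $xz$ and the roots of
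$P(X)-x^pP(z)$. Hence one of these roots, say $z_x$, satisfies $pv(xz-z_x)\geq pvx+vz$. As $vz>pS$, this gives
\begin{equation}                 \label{close}
v(z-z_x/x)\>>\>S\>.
\end{equation}
It follows that $v(z_x-xc)=vx+v(z-c)$ for all $c\in K$. In particular, $z_x\notin K$ and $vz_x=v(xz)$, so $z_x$
is admissible; moreover, $v(z_x-K)=S+vx$. By Lemma~\ref{crit} and (\ref{SigS}), $\cE_x:=(K(z_x)|K,v)$ is a
Galois defect extension with $\Sigma_{\cE_x}=-S-vx$.

Suppose that $\cE_x=\cE_y$ with $vy<vx$. Let $\sigma$ generate the Galois group, and put $f:=z_x/x-z_y/y$. By
(\ref{conj}), $v(\sigma f-f)=\min\{-vx,-vy\}=-vx$. So $f\notin K$ and $-vx-vf\in\Sigma_{\cE_x}$, that is,
$vf\in S$. But $vf>S$ by (\ref{close}), a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{MTdep} and Corollary~\ref{super}}
Assume that $\cE$ has dependent defect. We first show:
\sn
{\it there is $\alpha_0\in S$ with $\alpha_0>pS$.}
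\sn
This fact and its proof appear in \cite[Section~2.3]{CKR}. Suppose it fails. Then for every
$\alpha\in\Sigma_\cE$ there is $\beta\in\Sigma_\cE$ with $2\beta\leq p\beta\leq\alpha$. So the convex symmetric
set $H:=\{\gamma\in vK\mid |\gamma|\notin\Sigma_\cE\}$ is closed under doubling. Hence it is a proper convex
subgroup, and $\Sigma_\cE=\{\alpha\in vK\mid\alpha>H\}$. With $\alpha$ and $\beta$ as before we have
$0<\beta+H<\alpha+H$, so $vK/H$ has no smallest positive element. Thus the defect is independent, contrary to
our assumption.

\pars
Take an admissible generator $z_0$ of $\cE$ and any $n\geq 1$. Choose $\alpha_1<\dots<\alpha_n$ in $S$, all
larger than $\alpha_0$ and $vz_0$, and $c\in K$ with $v(z_0-c)=\alpha_n$. Then $vc=vz_0$, so $v(\lambda c)>0$.
The generator
\[
z\>:=\>\frac{z_0-c}{1+\lambda c}
\]
has value $\alpha_n>pS$. It is admissible, since $z=z_0-c$ in characteristic $p$, and
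$1+\lambda z=(1+\lambda z_0)/(1+\lambda c)$ in characteristic $0$. Choose $x_i\in K$ with
$vx_i=\alpha_i-\alpha_n\leq 0$. Then $v(x_iz)=\alpha_i>vz_0$, so $v(\lambda x_iz)>0$. Lemma~\ref{transf} now
provides $n$ distinct Galois defect extensions $\cE'$ of degree $p$, each satisfying
\begin{equation}                 \label{shift}
\Sigma_{\cE'}\>=\>\Sigma_\cE+\gamma\qquad\mbox{for some $\gamma\in vK$, $\gamma\geq 0$.}
\end{equation}
As $n$ was arbitrary, infinitely many extensions satisfy (\ref{shift}).

All of them have dependent defect. Indeed, suppose that $\Sigma_\cE+\gamma=\{\alpha\in vK\mid\alpha>H\}$ for a
convex subgroup $H$. This set does not contain $\gamma$, because $0\notin\Sigma_\cE$. Hence $\gamma\in H$, and
so $\Sigma_\cE=\{\alpha\in vK\mid\alpha>H\}$ with the same $H$. Thus if $\cE'$ had independent defect, so would
$\cE$. This proves Theorem~\ref{MTdep}.

\parm
Finally, let $\chara K=0$ and $vK\subseteq\R$. Proposition~\ref{Sigma}, applied to the generator $\eta$, shows
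that $\cE$ has super-dependent defect if and only if
\[
\inf\Sigma_\cE\>>\>\frac{vp}{p-1}-\frac{vp}{p}\>.
\]
Assume that this holds. Since $\Sigma_\cE$ is positive and has no smallest element, $vK$ is dense in $\R$. As
$\inf\Sigma_\cE>0$, the set $\Sigma_\cE$ misses some positive element of $vK$, so the defect is dependent. The
infinitely many extensions satisfying (\ref{shift}) inherit the above inequality. This proves
Corollary~\ref{super}.

\end{document}
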